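\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Prime Fano $4$-folds and $5$-folds with torus actions having small stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify semi-free $\CC^*$-actions on smooth complex prime Fano fourfolds and fivefolds up to equivariant isomorphism. Five families of fivefolds occur. In dimension four we also allow stabilizers of order two. Exactly seven families then occur, and one of them has Fano index one.
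\end{abstract}

\tableofcontents

\section{Introduction}

Smooth prime Fano varieties, that is, those of Picard rank one, are not classified in any dimension above three. Those with a torus action form a more tractable class. A $\CC^*$-action is called semi-free if it is free away from its fixed points. Lindsay \cite{L1} proved that a prime Fano fourfold with a semi-free action is $\PP^4$, the quadric $Q^4$, the quintic del Pezzo fourfold $W_5$, or a member of $X^m_8$. Here $X^m_g$ denotes the family of Mukai fourfolds of genus $g$. He also determined the fixed components, their weights and the Chern classes of their normal bundles.

Our first result extends this classification to dimension five. In dimension four it determines the actions themselves, rather than their fixed point data. It is proved in Section \ref{proofone}.

\begin{mainthm}\label{main1}
Let $X$ be a smooth complex prime Fano $n$-fold, $3\leq n\leq 5$, with a non-trivial semi-free $\CC^*$-action. After possibly reversing the action, $X$ is equivariantly isomorphic to one of the following, all of which occur.
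\begin{itemize}
\item[a).] $\PP^n$, with weights $0$ and $1$ on the coordinates.
\item[b).] $Q^n=\{x_0x_{n+1}=x_1^2+\dots+x_n^2\}$, with weights $(0,1,\dots,1,2)$.
\item[c).] A smooth linear section $X_A\subset\Gr(2,m+3)$ of codimension $k$ from Example \ref{linear}, where $(n,m,k)$ is $(4,1,0)$, $(4,2,2)$, $(4,3,4)$, $(5,2,1)$ or $(5,3,3)$.
\item[d).] The smooth hyperplane section of $\Gr(2,5)$, with the action of Example \ref{odd}.
\item[e).] A fivefold $X_\alpha\subset\Gr(4,7)$ of index $2$ and degree $71$ from Example \ref{seventyone}.
\end{itemize}
\end{mainthm}

The fourfolds in c) are $Q^4$, $W_5$ and members of $X^m_8$. The fivefolds in the theorem lie in five families: $\PP^5$, $Q^5$, the quintic del Pezzo fivefold, the Mukai fivefolds of genus $8$, and the family containing e). The last has index $n-3$, so it lies outside the range of the classifications of Fujita and Mukai.

Our second result weakens the semi-free hypothesis in dimension four. The closest earlier work is the sequel \cite{L2}, which treats actions with a fixed component of dimension at least two. It finds the same four families and one further numerical case, of index one, whose existence is left open. We construct that case and show that it is a single deformation family, denoted $X_{86}$. It has $c_1^4=86$ and $b_4=14$. The following is proved in Section \ref{ordertwo}.

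\begin{mainthm}\label{main2}
Let $X$ be a smooth complex prime Fano $4$-fold with an effective $\CC^*$-action. Suppose that every finite stabilizer has order at most $2$, or that some fixed component has dimension at least $2$. Then $X$ lies in one of the seven deformation families
$$\PP^4,\quad Q^4,\quad W_5,\quad X^m_8,\quad X^m_9,\quad X^m_{10},\quad X_{86}.$$
Each family has a member with an effective action whose finite stabilizers have order at most $2$.
\end{mainthm}

Thus the exclusion of index one, which is the key step of \cite{L1}, persists for semi-free actions on fivefolds but fails on fourfolds once stabilizers of order two are allowed. Theorem \ref{main1} is proved independently of \cite{L1,L2}, while Theorem \ref{main2} uses the main theorem of \cite{L2}. We do not settle semi-free actions in dimension six or more. Nor do we settle actions on fourfolds that have only points and curves as fixed components and a finite stabilizer of order at least three.

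The proofs concentrate on the open Bia\l ynicki-Birula cell. For a semi-free action this cell is the total space of the normal bundle $N$ of $X_{\min}$. If $X_{\min}$ is not a point, the cell determines $X$, and all cohomology groups of $N^*$ vanish. As in \cite{L1}, we separate cases by the dimensions $(d_1,d_2)$ of the extremal components and apply localization formulas. Section \ref{rulingout} discards the small values of the index, and Section \ref{remaining} identifies $N$ in the cases that remain.

The vanishing statement comes from Teleman's local cohomology argument \cite{Te}. Semi-free actions are studied under the name of equalized actions in \cite{ORSW1,ORSW2}. Our construction of $X_{86}$ follows the principle, found there and in \cite{Th}, that a chain of flips should be realized by the quotients of one variety with a $\CC^*$-action. The bundles used for $X_{86}$ are, up to twist, Steiner bundles with unstable lines in the sense of \cite{AO}. Those used for $X_\alpha$ are minimal instantons \cite{Ku}, which also appear among the weak Fano bundles of \cite{FHI}.

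\section{Preliminaries}

Throughout, $X$ is a smooth complex prime Fano $n$-fold, $n\geq3$, with an effective $\CC^*$-action. Dimensions are complex. We write $H$ for the ample generator of $\Pic X$, and $-K_X=\iota H$. We use the following facts from \cite{IP}. One has $\iota\leq n+1$, with $\iota=n+1$ only for $\PP^n$ and $\iota=n$ only for $Q^n$. A prime Fano threefold has $H^3\leq22$ if $\iota=1$, and $H^3\leq5$ if $\iota=2$.

\subsection{Cells and levels}

For a fixed component $F$, let $N_F^+$ and $N_F^-$ be the parts of its normal bundle with positive and negative weights. Let $\lambda_F$ be the rank of $N_F^-$, and let $s_F^\pm$ be the sum of the absolute values of the weights of $N_F^\pm$. The action is semi-free exactly when all non-zero weights are $\pm1$. Its finite stabilizers have order at most $2$ exactly when all weights lie in $[-2,2]$.

By \cite{BB}, the cell $C_F=\{x\mid\lim_{t\to0}t.x\in F\}$ is a bundle of affine spaces over $F$, of codimension $\lambda_F$ in $X$, and
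\begin{equation}\label{betti}
b_q(X)=\sum_F b_{q-2\lambda_F}(F).
\end{equation}
Let $Z=X_{\min}$ be the component with $\lambda_F=0$, let $N=N_{\min}$ be its normal bundle, and let $U=C_Z$ be the open cell. If all weights of $N$ are $1$, then $U$ is the total space of $N$. Reversing the action defines $X_{\max}$ and $N_{\max}$. Put
$$(d_1,d_2)=(\dim X_{\min},\dim X_{\max}).$$
We do not assume $d_1\leq d_2$.

If $d_1>0$, then by (\ref{betti}) no component has $\lambda_F=1$, so $X\setminus U$ has codimension at least $2$. Hence $\Pic X=\Pic U=\Pic Z$. Since $X$ rationally dominates $Z$, the latter is rationally connected. It is therefore a prime Fano variety with ample generator $h=H|_Z$.

Linearize $H$ with weight $0$ over $Z$, and let $-\mu_F$ be its weight over $F$. We call the integer $\mu_F$ the \emph{level} of $F$, and put $\delta=\mu_{X_{\max}}$. The level increases strictly from the start of a non-trivial orbit to its end. Comparison with the natural linearization of $-K_X$ gives
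\begin{equation}\label{level}
\iota\mu_F=s_Z^++s_F^--s_F^+.
\end{equation}
For a semi-free action this reads
\begin{equation}\label{sflevel}
\iota\mu_F=2\lambda_F+\dim F-d_1,\qquad \iota\delta=2n-d_1-d_2.
\end{equation}

\subsection{Localization formulas}

The \emph{degree} of a weight vector is the negative of its weight, and a subscript $j$ denotes the part of degree $j$. Thus $H|_F$ has degree $\mu_F$, while $N_F^-$ and $(N_F^+)^*$ have positive degrees. For an equivariant bundle $E$, the holomorphic Lefschetz formula \cite{AS} states that
\begin{equation}\label{lefschetz}
\chi(X,E)_j=\sum_F(-1)^{\lambda_F}\chi\Big(F,\;E\otimes\det N_F^-\otimes\Sym\big(N_F^-\oplus(N_F^+)^*\big)\Big)_j .
\end{equation}

\begin{lemma}
If the action is semi-free and $d_1>0$, then
\begin{align}
\chi(S^2N^*)+\sum_{\lambda_F=2}\chi(F,\det N_F^-)&=0,\label{idone}\\
\chi(\Omega_Z\otimes N^*)+\sum_{\lambda_F=2}\chi(F,N_F^-)&=0.\label{idtwo}
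\end{align}
\end{lemma}
\begin{proof}
The action on $H^q(X,\Omega_X^p)$ is trivial. For $E=\OO_X$, formula (\ref{lefschetz}) gives $\chi(N^*)=0$ in degree $1$ and (\ref{idone}) in degree $2$. Now take $E=\Omega_X$ and $j=1$. Then $Z$ contributes $\chi(\Omega_Z\otimes N^*)+\chi(N^*)$. A component with $\lambda_F=2$ contributes the Euler characteristic of $(N_F^-)^*\otimes\det N_F^-\cong N_F^-$. The others contribute nothing.
\end{proof}

Let $x_i$ be the Chern roots of $N_F$ and $w_i$ their weights. The ABBV formula \cite{AB,BV} gives, for every real $u$,
\begin{equation}\label{abbv}
\sum_F\int_F\frac{(H+u-\mu_F)^l}{\prod_i(w_i+x_i)}=
\begin{cases}0,&l<n,\\ H^n,&l=n.\end{cases}
\end{equation}

\subsection{The open cell}

\begin{lemma}\label{compare}
Let $E$ be an equivariant bundle on $X$, and let $e_F$ be the least degree in $E|_F$. If $j<s_F^-+e_F$ for every $F\neq Z$, then $H^q(X,E)_j\cong H^q(U,E)_j$ for all $q$.

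In particular, suppose $d_1>0$ and let $N_1\subset N$ be the part of weight $1$. Then $N_1^*$ is acyclic, that is, $H^q(Z,N_1^*)=0$ for all $q$.
\end{lemma}
\begin{proof}
We follow \cite[Section 2]{Te}. Remove the cells in order of decreasing level, so that each is closed when it is removed. The only non-zero local cohomology sheaf of $E$ along $C=C_F$ has an exhaustive filtration with quotients $E|_C\otimes\det N_{C/X}\otimes S^lN_{C/X}$, $l\geq0$. Their direct images under the affine map $C\to F$ have degrees at least $s_F^-+e_F$. So the local cohomology vanishes in degree $j$.

For the last statement take $E=\OO_X$ and $j=1$. Here $s_F^-\geq2$ for $F\neq Z$, and $H^q(U,\OO)_1=H^q(Z,N_1^*)$.
\end{proof}

\begin{lemma}\label{reconstruct}
Suppose $d_1>0$. Let $X'$ be a normal projective variety with a $\CC^*$-action. Any equivariant open embedding $U\subset X'$ whose complement has codimension at least $2$ extends to an equivariant isomorphism $X\cong X'$.
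\end{lemma}
\begin{proof}
An ample line bundle on $X'$ restricts to $aH|_U$ for some $a>0$. By normality, both varieties equal $\Proj\bigoplus_{l\geq0}H^0(U,laH)$.
\end{proof}

\section{Ruling out small values of the index}\label{rulingout}

\subsection{Extremal points, curves and divisors}

\begin{lemma}\label{point}
Suppose $d_1=0$. There is a unique component $F_1$ with $\lambda_{F_1}=1$. Let $-w$ be its negative weight. Then the closure $D$ of its cell lies in $|H|$, and
$$\mu_{F_1}=w,\qquad(\iota-1)w=s_Z^+-s_{F_1}^+.$$
The number of weights at $Z$ equal to $1$ is $\chi(F_1,H)$ if $w=1$, and is $0$ otherwise. If the action is semi-free, then $\iota=\dim F_1+2\geq3$.
\end{lemma}
\begin{proof}
Existence and uniqueness follow from (\ref{betti}). As $D$ is the only prime divisor outside $U\cong\CC^n$, it generates $\Pic X$. The natural linearization of $\OO(D)$ has weight $0$ at $Z$ and restricts to $N_{F_1}^-$ on $F_1$. So $\mu_{F_1}=w$, and (\ref{level}) gives the second equation. The count of weights is (\ref{lefschetz}) for $\OO_X$ in degree $1$. In the semi-free case it says $\chi(F_1,H)=n$, so $F_1$ is not a point.
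\end{proof}

\begin{lemma}\label{curve}
If the action is semi-free and $d_1$ or $d_2$ belongs to $\{1,n-1\}$, then $X\cong\PP^n$.
\end{lemma}
\begin{proof}
If $Z=\PP^1$, acyclicity gives $N=\OO(1)^{n-1}$, so $\iota=n+1$. If $X_{\max}$ is a divisor, it has $\lambda=1$. Then $d_1=0$ and $F_1=X_{\max}$, so again $\iota=n+1$. The other cases follow by reversing the action.
\end{proof}

\subsection{Extremal planes}

If $d_1=2$, then $Z\cong\PP^2$. We write $Z=\Gr(2,V_0)$ with $\dim V_0=3$. The tautological subbundle on a Grassmannian of $2$-planes is denoted $\UU$.

\begin{lemma}\label{plane}
Suppose that $d_1=2$, that all weights of $N$ are $1$, and that $X\not\cong\PP^n$. Put $m=n+1-\iota$ and $k=n+4-2\iota$.
\begin{itemize}
\item[a).] There are a space $V_1$ of dimension $m$ and a subspace $A\subset V_0^*\otimes V_1^*$ of dimension $k$, giving a canonical exact sequence
$$0\to N\to\UU^*\otimes V_1\to A^*\otimes\OO(1)\to0.$$
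\item[b).] $\chi(N)=3(m-k)$, $\ \chi(\Omega_Z\otimes N^*)=-3m$ and $\chi(S^2N^*)=km-\frac32m(m+1)$.
\item[c).] Each rank one point of $\PP(A^\perp)\subset\PP(V_0\otimes V_1)$ determines an invariant surface in $U$ whose non-trivial orbits end at level $1$. These surfaces are disjoint outside $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
a). A section of $N(-1)$ gives a section of $T_U(-H)$, which extends to $X$. By Wahl's theorem \cite{W}, $H^0(T_X(-H))=0$ unless $X\cong\PP^n$. Thus $N(-1)$ and $N(-2)$ have no $H^0$. By Serre duality and Lemma \ref{compare} they have no $H^2$, and $N(-3)$ is acyclic. The Beilinson spectral sequence \cite{OSS} of $N(-1)$ therefore reduces to
$$0\to N(-1)\to H^1(N(-2))\otimes\Omega_Z(1)\to H^1(N(-1))\otimes\OO\to0.$$
Twist by $\OO(1)$, and use $\Omega_Z(2)=\UU^*$ and $\mathrm{Hom}(\UU^*,\OO(1))=V_0^*$. The rank $n-2$ and the equation $c_1(N)=(\iota-3)h$ determine $m$ and $k$.

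b). Use a), the Euler sequence, and the values $\chi(\UU^*)=3$, $\chi(\UU(-1))=-1$ and $\chi(S^2\UU)=-3$.

c). Let $v\otimes w\in A^\perp$ and let $\ell=\{R\in Z\mid v\in R\}$. The maps $R/v\to\CC w$ form a subbundle $\OO_\ell(1)\subset N|_\ell$, whose total space is the required surface. A non-zero map of this kind determines $[v]$ and $[w]$, which gives disjointness.

Suppose an orbit in this surface ends at level $\mu$. For large $l$, some homogeneous section of $lH$ is non-zero at the end point. It has degree $l\mu$, so it restricts to a non-zero section of $\OO_\ell(l-l\mu)$. Hence $\mu=1$.
\end{proof}

For a semi-free action, let $n_j$ be the number of isolated fixed points with $\lambda=j$.

\begin{lemma}\label{ruleplane}
There is no semi-free action with $d_1=2$ and $(n,\iota)=(4,1)$ or $(5,2)$.
\end{lemma}
\begin{proof}
In both cases $d_2=2$, by (\ref{sflevel}) and Lemmas \ref{point} and \ref{curve}. So every non-extremal component has at least two weights of each sign. It is then isolated; for $n=5$ this uses that its dimension is even by (\ref{sflevel}).

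If $n=4$, then $(m,k)=(4,6)$ at both ends, and $X_{\max}$ has $\lambda=2$ and $\det N_{\max}=\OO(-2)$. Equations (\ref{idone}) and (\ref{idtwo}) become $-6+n_2=0$ and $-12+2n_2-6=0$. If $n=5$, then $(m,k)=(4,5)$, and they become $-10+n_2=0$ and $-12+2n_2=0$. Both systems are inconsistent.
\end{proof}

\subsection{Fivefolds of index one}

In this subsection $n=5$, the action is semi-free, and $d_1,d_2\in\{2,3\}$. The non-extremal components are points with $\lambda=2$ or $3$, and curves with $\lambda=2$. Let $\kappa\geq0$ be the total $H$-degree of the curves. Put
$$\Phi_{\min}(u)=\int_Z\frac{(h+u)^4}{c(N)},\qquad \Phi_{\min}\Big(\frac{5-d_1}{\iota}+t\Big)=\sum_jp_jt^j.$$
Define $\Phi_{\max}$ and $p_j'$ by reversing the action. In (\ref{abbv}) with $l=4$, the extremal components contribute $\Phi_{\min}(u)$ and $-\Phi_{\max}(\delta-u)$. Using (\ref{sflevel}) we get, for some constant $\varepsilon$,
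\begin{equation}\label{wall}
\sum_j\big((-1)^jp_j'-p_j\big)t^j=n_2\Big(t+\frac1\iota\Big)^4-n_3\Big(t-\frac1\iota\Big)^4+4\kappa t^3+\varepsilon t^4.
\end{equation}

Suppose $Z$ is a threefold of index $i$. Put $d=h^3$, $c=c_2(N)h$ and $e=i-\iota$, so that $c_1(N^*)=eh$. Then
\begin{equation}\label{phi}
\Phi_{\min}(u)=4du+6edu^2+4(e^2d-c)u^3+(e^3d-2ec)u^4.
\end{equation}
For any rank two bundle $E$ on $Z$ with $c_1(E)=eh$ and $c_2(E)h=c$, Riemann--Roch gives
\begin{equation}\label{rr}
\chi(E)=\frac{e+i}{2}\Big(\frac4i+\frac{de(2e+i)}{6}-c\Big).
\end{equation}
So $\chi(N^*)=0$ determines $c$, unless $\iota=2i$.

Moreover $c>0$. Indeed $c=[Z]^2H$. Since $b_2(X)=1$, the Hodge--Riemann relations show that the form $(\beta,\beta')\mapsto\beta\beta'H$ is positive definite on real $(2,2)$-classes.

\begin{proposition}\label{indexone}
A prime Fano fivefold with a semi-free action has $\iota>1$.
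\end{proposition}
\begin{proof}
Suppose $\iota=1$. By Lemmas \ref{point} and \ref{curve}, $d_1,d_2\in\{2,3\}$. If $Z=\PP^2$, then $c(N)=1-2h+8h^2$ by Lemma \ref{plane}. If $Z$ is a threefold of index $i=1,2,3,4$, then (\ref{rr}) gives $c=4$, $2+\frac{2d}3$, $6$, $6$ respectively. In particular $i=2$ forces $d=3$. The possibilities at either end are therefore:
$$
\begin{array}{c|l|c|c}
Z&\Phi(u)&p_1&p_3\\ \hline
\PP^2&6u^2+8u^3-4u^4&-180&-40\\
i=1&4du-16u^3&4d-192&-16\\
i=2&12u+18u^2-4u^3-5u^4&-124&-44\\
i=3&8u+24u^2+8u^3-8u^4&-56&-56\\
i=4&4u+18u^2+12u^3-9u^4&-68&-60
\end{array}
$$
The coefficients of $t$ and $t^3$ in (\ref{wall}) give
$$4(n_2+n_3)=-p_1-p_1',\qquad 4\kappa=(p_1-p_3)+(p_1'-p_3').$$
As $d\leq22$, we have $p_1<p_3$ in every row except $i=3$. Hence both extremal components are quadrics, there are no fixed curves, and $n_2+n_3=28$.

By (\ref{rr}), $\chi(N^*(-1))=-4$ and $\chi(N^*(-2))=\chi(N_{\max})=-2$. In the $K$-group of $Q^3$ we have $[\Omega]=5[\OO(-1)]-[\OO]-[\OO(-2)]$, so $\chi(\Omega_Z\otimes N^*)=-18$. Now (\ref{idtwo}) gives $n_2=10$. Reversing the action gives $n_3=10$, a contradiction.
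\end{proof}

\section{Classifying the remaining cases}\label{remaining}

All actions in this section are semi-free.

\subsection{$d_1=2$}

The following construction is due to Kuznetsov when $(m,k)=(3,4)$; see \cite{L1}.

\begin{example}\label{linear}
Let $V_0$ and $V_1$ have dimensions $3$ and $m$, and weights $0$ and $1$. For a $k$-dimensional space $A\subset V_0^*\otimes V_1^*\subset\wedge^2(V_0\oplus V_1)^*$, let $X_A\subset\Gr(2,V_0\oplus V_1)$ be its zero scheme. The induced action is semi-free. For $m=2,3$, the scheme $X_A$ is smooth of codimension $k$ exactly in the following cases:
\begin{itemize}
\item $m=2$ and every non-zero element of $A$ has rank $2$;
\item $m=3$ and the determinant defines a smooth cubic in $\PP(A)$.
\end{itemize}
These conditions hold for general $A$ when $k\leq2$ and $k\leq4$ respectively.
\end{example}
\begin{proof}
The non-zero weights on the Grassmannian are $\pm1$. Transversality fails at $R\in X_A$ exactly when $R$ lies in the kernel of a non-zero $a\in A$. This locus is closed and invariant, so it suffices to examine fixed $R$. We find that transversality fails somewhere if and only if some $a$ has rank one, or $m=3$ and some $a$ has rank two and kernels $v,w$ with $A(v,w)=0$. For $m=3$ these are the singular points of the cubic. The last claim follows from Bertini's theorem, since the rank one locus has codimension $2$ for $m=2$ and codimension $4$ for $m=3$.
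\end{proof}

The sections listed in Theorem \ref{main1} are prime Fano by the Lefschetz theorem and adjunction. The next result holds in every dimension.

\begin{proposition}\label{planecase}
If $d_1=2$, $2\iota\geq n$ and $X\not\cong\PP^n$, then $X$ is equivariantly isomorphic to $X_A$, with $A$ as in Lemma \ref{plane}.
\end{proposition}
\begin{proof}
The planes meeting $V_1$ trivially form the total space of $\UU^*\otimes V_1$ over $\Gr(2,V_0)$. By Lemma \ref{plane} a), $X_A$ meets this open set in $U$.

The rest of $X_A$ has two parts. The first is $\Gr(2,V_1)$. Its dimension is $2m-4=n+k-6\leq n-2$, because $k\leq4$. The second consists of the planes $\langle v+w',w\rangle$ with $w'\in V_1/w$ and $[v\otimes w]\in\Xi$, where $\Xi$ is the rank one locus of $\PP(A^\perp)$. If non-empty, it has dimension $\dim\Xi+m-1$.

By (\ref{sflevel}), the orbits ending in a component $F$ of level $1$ sweep out a set of dimension $\dim F+\lambda_F=\iota+2-\lambda_F\leq\iota$. So Lemma \ref{plane} c) gives $\dim\Xi\leq\iota-2$. The second part therefore has dimension at most $\iota+m-3=n-2$.

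Every component of $X_A$ has dimension at least $n$. It follows that $X_A$ is an irreducible local complete intersection which is regular in codimension one. It is thus normal, and Lemma \ref{reconstruct} applies.
\end{proof}

\subsection{$(d_1,d_2)=(3,3)$ and $\iota=4$}

\begin{example}\label{odd}
Give $\CC\oplus\CC^4$ the weights $(0,1,1,1,1)$. A symplectic form on $\CC^4$ defines a smooth invariant hyperplane section of $\Gr(2,5)$. It has index $4$, and its fixed set is $\PP^3\sqcup Q^3$.
\end{example}

\begin{proposition}\label{indexfour}
If $n=5$, $(d_1,d_2)=(3,3)$ and $\iota=4$, then, up to reversal, $X$ is equivariantly isomorphic to Example \ref{odd}.
\end{proposition}
\begin{proof}
Since $\delta=1$, there are no non-extremal components, and $\Phi_{\max}(1-u)=\Phi_{\min}(u)$. Hence $\Phi_{\min}(1)=0$ and $\Phi_{\min}'(1)=-4d'$, where $d'$ is the degree of $X_{\max}$. We apply (\ref{phi}) and (\ref{rr}).

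If $i=1$, then $c=4+\frac{5d}2$ and $\Phi_{\min}(1)=8$, which is impossible. If $i=2$, then $d'=d-c<d$, so the two ends cannot both have index $2$. If $i=3$, then $c=1$ and $\Phi_{\min}=8u-12u^2+4u^3$. In that case $\Phi_{\max}=4u-4u^3$, so $X_{\max}$ has index $4$.

We may therefore assume $Z=\PP^3$. Then $c_1(N)=0$, $c=1$ and $H^0(N^*)=0$, so $N$ is stable. A stable rank two bundle on $\PP^3$ with these Chern classes is a null correlation bundle \cite[II.4.3]{OSS}, which is unique up to $\mathrm{Aut}(\PP^3)$. By Lemma \ref{reconstruct} there is only one such $X$.
\end{proof}

\subsection{$(d_1,d_2)=(3,3)$ and $\iota=2$}

\begin{lemma}\label{numerics}
Suppose $n=5$, $(d_1,d_2)=(3,3)$ and $\iota=2$. Up to reversal, $(i,d,c)=(2,5,2)$ at $X_{\min}$ and $(i,d,c)=(3,2,3)$ at $X_{\max}$. Moreover $H^5=71$.
\end{lemma}
\begin{proof}
By (\ref{sflevel}), $\delta=2$ and the non-extremal components are curves of level $1$. So (\ref{wall}) gives $(p_0',p_1',p_2')=(p_0,-p_1,p_2)$. For $i=2,3,4$, formula (\ref{rr}) gives $c=2,3,\frac{11}3$, which excludes $i=4$. For $i=1,2,3$, the triple $(p_0,p_1,p_2)$ equals
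$$(d-2c,\,-4c,\,0),\qquad(4d-8,\,4d-24,\,-24),\qquad(12,\,4,\,-24).$$
If one end has index $1$, so does the other, and then $p_1,p_1'$ are both negative. Two ends of index $2$ would force $d=6$. Two ends of index $3$ would give $p_1=p_1'=4$. Only the stated case remains. In (\ref{abbv}) with $l=5$ and $u=1$, the two ends contribute $40$ and $31$, and the curves contribute $0$.
\end{proof}

We now construct these fivefolds. Let $V$ have dimension $5$ and weight $1$. Let $K$ have dimension $2$ and weight $0$, with basis $e_1,e_2$ and dual basis $\epsilon_1,\epsilon_2$. For a symmetric $2\times2$ matrix $\alpha=(a_{ij})$ with entries in $\wedge^2V^*$, put
$$\omega_i=a_{i1}\wedge\epsilon_1+a_{i2}\wedge\epsilon_2,\qquad S_\alpha=\{W\in\Gr(4,V\oplus K)\mid\omega_1|_W=\omega_2|_W=0\}.$$
The fixed components of the Grassmannian are $G_0=\Gr(2,V)$, $G_1=\Gr(3,V)\times\PP(K)$ and $G_2=\Gr(4,V)\cong\PP^4$. Let $X_\alpha$ be the closure of $S_\alpha\setminus G_2$.

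We use two charts. A subspace which surjects onto $K$ has the form $\UU\oplus\langle e_1+y_2,\,e_2-y_1\rangle$, with $\UU\in G_0$ and $y_j\in V/\UU$. Here the equations of $S_\alpha$ are
\begin{equation}\label{chartzero}
a_{ij}|_\UU=0,\qquad\theta_i(y):=a_{i1}y_1+a_{i2}y_2=0,
\end{equation}
where $ay$ denotes $a(\cdot,y)\in\UU^*$. A subspace which meets $K$ trivially is the graph of a map $\varphi=(\varphi_1,\varphi_2):\Pi\to K$, with $\Pi\in G_2$. Here the equations say that $\varphi$ lies in the kernel of the skew form
$$\Psi_\Pi(\varphi,\psi)=\sum_{i,j}a_{ij}|_\Pi\wedge\varphi_j\wedge\psi_i$$
on the $8$-dimensional space $(\Pi^*)^2$.

Call $\alpha$ \emph{admissible} if the following hold:
\begin{itemize}
\item[(i)] its entries cut out a smooth threefold $B\subset G_0$;
\item[(ii)] $\theta:(V/\UU)^2\to(\UU^*)^2$ is surjective on $B$;
\item[(iii)] the Pfaffian of $\Psi$ defines a smooth quadric $Q\subset G_2$.
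\end{itemize}

\begin{example}\label{seventyone}
A general $\alpha$ is admissible. For every admissible $\alpha$, the variety $X_\alpha$ is a smooth prime Fano fivefold of index $2$ and degree $71$. The action is semi-free, with extremal components $B$ and $Q$.
\end{example}
\begin{proof}
Write $(a,b,c)=(a_{11},a_{12},a_{22})$ in this proof. For $\Pi=\ker v$, put $\langle a,b\rangle=v\wedge a\wedge b\in\wedge^5V^*\cong\CC$. Up to a constant factor, the Pfaffian of $\Psi_\Pi$ is
\begin{equation}\label{pf}
\langle a,a\rangle\langle c,c\rangle+\langle b,b\rangle^2+2\langle b,b\rangle\langle a,c\rangle-4\langle a,b\rangle\langle b,c\rangle.
\end{equation}
Indeed, it is a quartic $SL(\Pi)$-invariant of three vectors in $\wedge^2\Pi^*$. By the invariant theory of $SO_6$, it is a quadratic form in their Gram matrix. Take $a|_\Pi=a_1\,x_1\wedge x_2+a_2\,x_3\wedge x_4$, and likewise for $b$ and $c$. Then both the Pfaffian and (\ref{pf}) are non-zero constant multiples of $(a_1c_1-b_1^2)(a_2c_2-b_2^2)$. The Gram matrices of such triples are dense in the irreducible cubic $\det=0$, so (\ref{pf}) holds in general.

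Now take a basis $x_1,\dots,x_5$ of $V^*$ and
$$a=x_2\wedge x_5+x_3\wedge x_4,\quad b=x_1\wedge x_5+2x_2\wedge x_4,\quad c=x_1\wedge x_4+x_2\wedge x_3.$$
Then (\ref{pf}) is $\pm4v_1v_5\pm4v_2v_4+(16\pm8)v_3^2$, which is non-degenerate. Regarded as a skew form on $V^2$, this $\alpha$ has Pfaffian $\pm1\pm2\neq0$. Non-degeneracy of that form implies (ii), because the transpose of $\theta$ is its restriction to $\UU^2$. Together with Bertini's theorem, this shows that a general $\alpha$ is admissible.

Let $\alpha$ be admissible. In the first chart, $S_\alpha$ is the total space of the rank two bundle $\ker\theta$ on $B$. Since $Q$ is smooth, $\Psi$ has corank exactly $2$ along $Q$. So in the second chart $X_\alpha$ is the total space of a rank two bundle on $Q$.

It remains to examine $G_1$. The symmetry of $\alpha$ gives $\omega_1\wedge\epsilon_1+\omega_2\wedge\epsilon_2=0$. Outside $G_2$, the scheme $S_\alpha$ is therefore the zero locus of a section of the rank $7$ kernel of $(\wedge^3W^*)^2\to\wedge^4W^*$. Its local dimension there is at least $5$.

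After a change of basis in $K$, a point of $S_\alpha\cap G_1$ is $T\oplus\CC e_1$, with $\dim T=3$ and $a|_T=b|_T=0$. We bound each weight space of its tangent space.
\begin{itemize}
\item The weight $1$ part lies in $V/T$, of dimension $2$.
\item A vector $\varphi\in T^*$ of weight $-1$ satisfies $c|_T\wedge\varphi=0$. We have $c|_T\neq0$, since $B$ contains no plane by the Lefschetz theorem. So this part has dimension at most $2$.
\item The weight $0$ part has dimension at most $1$, as we now show.
\end{itemize}
Every non-zero form in $\langle a,b,c\rangle$ has rank $4$. Otherwise the $2$-planes in its kernel would include a singular point of $B$. The kernels of the forms in the pencil spanned by $a$ and $b$ lie in $T$. They are pairwise distinct, since a pencil of skew forms on $\CC^4$ has a degenerate member. They are parametrized by the quadratic map $a'\mapsto a'\wedge a'$, so they form a smooth conic and span $T$.

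A weight $0$ tangent vector which keeps $\CC e_1$ fixed is a map $\psi:T\to V/T$ with $a'(\psi t,t')+a'(t,\psi t')=0$ for all $a'$ in the pencil. For $t\in\ker a'$ this gives $\psi t=0$, because $T$ is maximal isotropic. Hence $\psi=0$, which proves the bound.

So $S_\alpha$ is smooth of dimension $5$ at these points, which have $\lambda=2$. Being smooth at all its fixed points, $X_\alpha$ is smooth. Every fixed component other than $B$ has $\lambda=2$, so $X_\alpha$ is connected and $\Pic X_\alpha=\Pic B$. Since $c_1(\ker\theta)=0$, it is prime Fano of index $2$. Lemma \ref{numerics} gives the degree.
\end{proof}

\begin{proposition}\label{indextwo}
If $n=5$, $(d_1,d_2)=(3,3)$ and $\iota=2$, then, up to reversal, $X$ is equivariantly isomorphic to $X_\alpha$ for an admissible $\alpha$.
\end{proposition}
\begin{proof}
By Lemma \ref{numerics} we may assume that $Z$ is the quintic del Pezzo threefold and $X_{\max}=Q^3$. Thus $Z$ is cut out in $\Gr(2,V)$ by a $3$-dimensional space $A\subset\wedge^2V^*$, and $N\cong N^*$.

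Apply Lemma \ref{compare} to $E=T_X(-H)\cong\Omega_X^4(H)$ in degree $-1$. Here $s_F^-+e_F=0$ for every $F\neq Z$. So $H^q(Z,N(-1))=H^q(X,E)_{-1}$, which vanishes for $q\geq2$ by Nakano vanishing. By Serre duality it vanishes for all $q$. Hence both $N^*$ and $N^*(-1)$ are acyclic.

By Orlov's theorem (see \cite[Section 4]{Ku}), $(\UU,\UU^\perp,\OO,\OO(1))$ is a full exceptional collection on $Z$, and $\mathrm{Ext}^\bullet(\UU,\UU^\perp)=A$ is concentrated in degree $0$. Therefore $N^*$ is a direct sum of shifted cones of maps $\UU^p\to(\UU^\perp)^q$. It is indecomposable, since it has $c_1=0$ and no sections. Comparing ranks and first Chern classes gives
\begin{equation}\label{kron}
0\to\UU^2\to(\UU^\perp)^2\to N^*\to0.
\end{equation}
The four entries $a_{ij}\in A$ of the first map satisfy a non-trivial relation $\sum\rho_{ij}a_{ij}=0$. If $\rho$ had rank one, a change of bases would make an entry zero. Another entry would then embed $\UU$ in $\UU^\perp$ with quotient $\OO$. This is impossible, as $\UU$ and $\UU^\perp$ are acyclic. So every non-trivial relation has rank two, and there cannot be a pencil of them. Thus the entries span $A$, and after a change of basis they form a symmetric matrix $\alpha$. Conditions (i) and (ii) hold, and $U$ is given by (\ref{chartzero}).

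\textbf{Claim.} The Pl\"ucker coordinates $v\wedge y_1\wedge y_2$, $v\in V$, give an injection $V\to H^0(Z,S^2N^*(1))=H^0(X,H)_2$.

Suppose $v\wedge y_1\wedge y_2$ vanishes on $U$. Consider the Koszul resolution of $S^2N^*(1)$ obtained from (\ref{kron}). Its first term $\wedge^2(\UU^2)(1)=\OO^2\oplus(\UU\otimes\UU^*)$ has no $H^1$. So there are $\beta_{ij}\in A$ such that, for all $y_1,y_2$,
\begin{equation}\label{koszul}
v\wedge y_1\wedge y_2=\sum_i\theta_i(y)\wedge(\beta_{i1}y_1+\beta_{i2}y_2).
\end{equation}
For independent $a,a'\in A$, the expression $ay\wedge a'y$ is not identically zero. Indeed, at a general point of $Z$ the map $a:V/\UU\to\UU^*$ is onto, and $a'$ is not proportional to it because $Z$ is smooth. Every element of $\wedge^2A$ is decomposable, so putting $(y_1,y_2)=(sy,ty)$ in (\ref{koszul}) gives
$$\sum_i(sa_{i1}+ta_{i2})\wedge(s\beta_{i1}+t\beta_{i2})=0\quad\text{in }\wedge^2A.$$
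The two vectors $sa_{i1}+ta_{i2}$ are independent for all $[s:t]\in\PP^1$. By Cartan's lemma, $s\beta_{i1}+t\beta_{i2}=\sum_j\sigma_{ij}(sa_{j1}+ta_{j2})$ with $\sigma$ symmetric. The $\sigma_{ij}$ are regular functions on $\PP^1$, hence constant. The right side of (\ref{koszul}) is then $\sum\sigma_{ij}\theta_i\wedge\theta_j=0$. So $v=0$, proving the claim.

The open cell of the reversed action shows that $H^0(X,H)_2=H^0(Q^3,\OO(1))$. By the claim, these Pl\"ucker coordinates embed $X_{\max}$ as a smooth quadric $Q'\subset G_2$. Let $U'$ be the part of $S_\alpha$ lying in both charts. It is a non-empty open subset of $U$, and
$$U'=\{(\Pi,\varphi)\mid\varphi\in\ker\Psi_\Pi,\ \varphi_1\wedge\varphi_2\neq0\}.$$
The map $U'\to G_2$ is given by the same Pl\"ucker coordinates, so its image is dense in $Q'$. Hence $\Psi$ has corank $2$ at a general point of $Q'$. If its Pfaffian vanished identically, the corank would be $2$ on a neighbourhood in $G_2$, and $U'$ would have dimension $6$. So the Pfaffian defines $Q'$, and (iii) holds. Example \ref{seventyone} and Lemma \ref{reconstruct} finish the proof.
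\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proofone}

\begin{proof}
The actions in a) and b) are semi-free, and the others were constructed in Section \ref{remaining}. For the converse, a semi-free action on $\PP^n$ has two weights differing by $1$, which is a). Assume $X\not\cong\PP^n$. Then $\iota\leq n$, and $d_1,d_2\notin\{1,n-1\}$ by Lemma \ref{curve}.

If $(d_1,d_2)=(0,0)$, then $\iota$ divides $2n$ and $\iota\geq3$, by (\ref{sflevel}) and Lemma \ref{point}. As $n\leq5$, this forces $\iota=n$ and $\delta=2$. So $X$ is a quadric. The parts of $H^0(X,H)$ of degrees $0$ and $2$ are one-dimensional, which gives b).

If an extremal component is a surface, we may assume $d_1=2$. By Lemma \ref{ruleplane} and Proposition \ref{indexone}, $2\iota\geq n$. Proposition \ref{planecase} then gives c), since $0\leq k\leq4$ leaves exactly the listed triples.

Otherwise $n=5$ and, up to reversal, $(d_1,d_2)=(0,3)$ or $(3,3)$. In the first case $\iota\delta=7$, contradicting $3\leq\iota\leq5$. In the second case $\iota\delta=4$, and $\iota\neq1$ by Proposition \ref{indexone}. Propositions \ref{indexfour} and \ref{indextwo} give d) and e).
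\end{proof}

\section{Fourfolds with stabilizers of order two}\label{ordertwo}

We use the following result of Lindsay.

\begin{theorem}[{\cite[Theorem A and Lemma 4.3]{L2}}]\label{lindsay}
Let $X$ be a prime Fano fourfold with an effective action having a fixed component of dimension at least $2$. Then $X$ is $\PP^4$, $Q^4$, $W_5$ or a member of $X^m_8$, or else the following holds.
\begin{itemize}
\item[$(*)$] $\iota=1$, $b_4=14$ and $c_1^4=86$. The fixed set consists of two extremal planes with normal weights $\pm\{1,1\}$, six points with weights $\{-1,-1,1,2\}$, and six points with weights $\{-2,-1,1,1\}$.
\end{itemize}
\end{theorem}

\subsection{The family $X_{86}$}

\begin{example}\label{eightysix}
Six general points of $\PP^2\times\PP^3$ determine a smooth prime Fano fourfold with an action satisfying $(*)$.
\end{example}
\begin{proof}
We first construct three threefolds related by flips, which will be the quotients of $X$.

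Let $\dim V_0=3$ and $\dim V_1=4$. Let $L\subset V_0\otimes V_1$ be spanned by six general tensors $m_j=v_j\otimes w_j$. We use these consequences of generality.
\begin{itemize}
\item[(1)] Any three $v_j$ are independent, any four $w_j$ are independent, and the points $[v_j]$ do not lie on a conic.
\item[(2)] The $m_j$ are the only rank one points of $\PP(L)$.
\item[(3)] $\PP(L/m_j)$ embeds in $\PP(V_0\otimes(V_1/w_j))$ and has finitely many rank one points there.
\item[(4)] $L/m_j$ embeds in $(V_0/v_j)\otimes(V_1/w_j)$ as the hyperplane defined by a bilinear form $f_j$ of rank $2$.
\end{itemize}
Here (2) is the general position theorem for $\PP^2\times\PP^3\subset\PP^{11}$, which has codimension $6$. Statements (3) and (4) hold because five general points of $\PP^2\times\PP^2$, or of $\PP^1\times\PP^2$, span a general $\PP^4$.

\medskip\noindent\textbf{Step 1. The first flip.}
On $\PP^2=\Gr(2,V_0)$, the map $L\otimes\OO\to(V_0/\UU)\otimes V_1$ is surjective by (1). Call its kernel $N(-1)$, so that $c(N)=1-2h+7h^2$. The bundle of lines in $N$ is
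$$Y=\{(R,[M])\in\Gr(2,V_0)\times\PP(L)\mid M\in R\otimes V_1\}.$$
Let $\OO(-\xi)\subset N$ be the tautological subbundle. The hyperplane class of $\PP(L)$ is $\eta=h+\xi$, and $-K_Y=h+2\xi$. Let $\pi:Y\to\Sigma\subset\PP(L)$ be the projection onto the locus of rank at most $2$. By (2), it contracts six curves $\Gamma_j\cong\{R\ni v_j\}$ to the points $m_j$, and is an isomorphism elsewhere.

By (4), the Schur complement identifies a neighbourhood of $m_j$ in $\PP(L)$ with a smooth hypersurface in $\CC^2\otimes\CC^3$ tangent to $f_j=0$. The locus $\Sigma$ corresponds to the matrices $y\otimes z$. In suitable bases, the equation of the hypersurface on these matrices is $y_1z_1+y_2z_2$ plus terms of higher order in the products $y_az_b$. We absorb those terms into $z_1,z_2$ by a substitution $z\mapsto g(y\otimes z)z$, where $g$ is a holomorphic matrix with $g(0)=1$. For $y\neq0$ the solutions are then
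$$z=(x_2y_2,\,-x_2y_1,\,x_1).$$
Give $(y_1,y_2,x_1,x_2)\in\CC^4$ the weights $(-1,-1,1,2)$. Analytically near $m_j$ we have $\Sigma=\CC^4/\!/\CC^*$ and $Y=\{y\neq0\}/\CC^*$. Since $y_1,y_2$ generate $\OO(-\xi)$ there, we also have
\begin{equation}\label{localmodel}
\Spec_\Sigma\bigoplus_{r\in\mathbb Z}\pi_*\OO(r\xi)\cong\CC^4\quad\text{over a neighbourhood of }m_j.
\end{equation}

Let $Y_0=\Proj_\Sigma\bigoplus_{r\geq0}\pi_*\OO(r\xi)$, which is locally $\{x\neq0\}/\CC^*$. It is obtained by replacing each $\Gamma_j$ with the curve $E_j=\{y=0\}=\PP(1,2)$; this is the inverse of Francia's flip. The singularities of $Y_0$ are six points $o_j\in E_j$ of type $\frac12(1,1,1)$. We have
$$\eta\cdot E_j=0,\qquad\xi\cdot E_j=-K_{Y_0}\cdot E_j=\tfrac12.$$

\noindent\textbf{Step 2. $-K_{Y_0}$ is ample.}
A tensor $M$ of rank two lies in $V_0\otimes S$ for a unique $S\in\Gr(2,V_1)$. This defines a rational map $\gamma:Y_0\dashrightarrow\Gr(2,V_1)$. It is given by $\wedge^2M\in\wedge^2R\otimes\wedge^2V_1$, hence by sections of $2\eta-h=-K_{Y_0}$. In the local model these generate the ideal $(z_1,z_2,z_3)$. So their only base points are the $o_j$, and the limits of $\gamma$ at $o_j$ fill the plane $\{S\ni w_j\}$. Moreover $\gamma$ contracts $E_j\setminus o_j$ to the point $S_j$ for which $S_j/w_j$ is the kernel of $f_j$.

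Put $L_S=L\cap(V_0\otimes S)$. This is the kernel of the map $L\to V_0\otimes(V_1/S)$ between spaces of dimension $6$.

\textbf{Claim.} $\dim L_S\leq2$. If equality holds, there is a $j$ with $w_j\in S$ and $S\neq S_j$.

At least four of the images $\bar w_i\in V_1/S$ are non-zero. If the corresponding four tensors $v_i\otimes\bar w_i$ were dependent, then by (1) these $\bar w_i$ would be proportional. Four of the $w_i$ would then lie in a hyperplane. So $\dim L_S\leq2$.

If equality holds, two independent bilinear forms on $V_0\times(V_1/S)$ annihilate $L$. They give a $2\times2$ matrix of linear forms on $V_0$. Its determinant vanishes at $v_j$ when $\bar w_j\neq0$. It also vanishes there when $S=S_j$, since $f_j$ then lies in the span of the two forms. If the claim failed, the determinant would vanish at all the $v_j$, and hence identically by (1). The two forms would be $\ell\otimes\beta$ and $\ell'\otimes\beta$, with $\ell,\ell'$ independent. Then $\beta$ would vanish on five of the $w_j$. This proves the claim.

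The line bundle $-2K_{Y_0}$ has finite base locus, so it is semiample by the Zariski--Fujita theorem. Suppose a curve has degree zero. It avoids the $o_j$, and $\gamma$ contracts it to a point $S$. Its image in $\Sigma$ is then the line $\PP(L_S)$. By the claim, this line passes through some $m_j$ with $S\neq S_j$. So the curve meets $E_j\setminus o_j$, where $\gamma$ takes the value $S_j$. This contradiction proves ampleness.

\medskip\noindent\textbf{Step 3. The second flip.}
Let $(v_j')$ be the Gale transform of $(v_j)$ \cite{EP}. This means that the two $3\times6$ matrices have orthogonal row spaces. Apply Steps 1 and 2 to $(v_j',w_j)$, and mark the resulting objects with primes.

Write $\bar w_j=(s_j,t_j)$. By Laplace expansion, the set $T=\{S\mid L_S\neq0\}$ has the equation
$$\sum_{|I|=3}\mathrm{sgn}(I,I^c)\,[v_I][v_{I^c}]\prod_{j\in I}s_j\prod_{j\notin I}t_j=0,$$
where brackets denote minors. The Gale transform replaces $[v_I]$ by a constant multiple of $\mathrm{sgn}(I,I^c)[v_{I^c}]$. Hence $T=T'$.

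Let $T^\circ\subset T$ consist of the $S$ containing no $w_j$. By the claim and (2), $S\mapsto\PP(L_S)$ is an inverse of $\gamma$ over $T^\circ$. The complement of its image in $\Sigma$ consists of tensors having rank at most one modulo some $w_j$. By (3), these form finitely many lines. Therefore $Y_0$ and $Y_0'$ are isomorphic in codimension one. Their anticanonical classes are ample, so we may identify $Y_0=Y_0'$ and $\gamma=\gamma'$.

Suppose $\eta\cdot E_j'=0$ for some $j$. As $Y_0$ has Picard rank two, its contractions to $\Sigma$ and $\Sigma'$ then coincide. So do their flips $Y$ and $Y'$, together with their projections to $\PP^2$. The curves $\Gamma_i$ and $\Gamma_i'$ correspond for every $i$, because $o_i$ is determined by its plane $\{S\ni w_i\}$. Thus the ordered points $[v_i]$ and $[v_i']$ are projectively equivalent. This gives a linear relation among the $v_i\otimes v_i$, so the points lie on a conic, contrary to (1).

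Hence $E_j'$ maps birationally onto a curve in $\Sigma$. Since $\gamma$ contracts $E_j'$, that curve is a line $\PP(L_S)$. So $\eta\cdot E_j'=1$, and
$$\xi\cdot E_j'=(-K_{Y_0}-\eta)\cdot E_j'=-\tfrac12=-\xi'\cdot E_j'.$$
By symmetry $\xi+\xi'$ also vanishes on $E_j$. It follows that
$$\xi'=-\xi,\qquad\eta'=h+3\xi,\qquad h'=h+4\xi.$$
Thus $h+u\xi$ is semiample on $Y$, $Y_0$ and $Y'$ for rational $u$ in $[0,1]$, $[1,3]$ and $[3,4]$ respectively, and is ample in the interior of each interval. The classes $h$ and $h'$ are not big, so they span the effective cone.

\medskip\noindent\textbf{Step 4. The fourfold.}
The Cox ring $\bigoplus_{l,r}H^0(Y_0,lh+r\xi)$ is finitely generated, since $Y_0$ is a $\mathbb Q$-factorial terminal Fano variety \cite[Corollary 1.3.2]{BCHM}. Let $X$ be its $\Proj$ for the grading by $l$, with the action defined by $r$.

Take an element $\sigma$ of bidegree $(l,ul)$ with $l>0$, and a model $Y_*\in\{Y,Y_0,Y'\}$ on which $h+u\xi$ is semiample. The chart $\{\sigma\neq0\}\subset X$ is
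$$\Spec\bigoplus_{r\in\mathbb Z}H^0(Y_*\setminus\{\sigma=0\},r\xi).$$
If $u\notin\{0,1,3,4\}$, it has no fixed points, because $Y_*\setminus\{\sigma=0\}$ is affine and $2\xi$ is Cartier. For $u=0$, the charts cover the total space of $N$. For $u=1$, they cover a $\CC^*$-bundle over $\Sigma\setminus\{m_j\}$ together with the six neighbourhoods (\ref{localmodel}). The cases $u=4$ and $u=3$ are the same with the action reversed.

So $X$ is smooth at every fixed point, hence smooth, and its fixed set is as in $(*)$. By (\ref{betti}), $b_2=1$ and $b_4=14$. The class $-K_X$ restricts to $h$ on $X_{\min}$, so $X$ is prime Fano of index one. Formula (\ref{abbv}) with $l=4$ and $u=2$ gives $c_1^4=40+40+12\cdot\frac12=86$.
\end{proof}

\begin{proposition}\label{onefamily}
The fourfolds satisfying $(*)$ lie in a single deformation family, which we denote $X_{86}$.
\end{proposition}
\begin{proof}
Lemma \ref{plane} applies with $(m,k)=(4,6)$. Put $L=A^\perp$, so that the fibre of $N(-1)$ at $R$ is $L\cap(R\otimes V_1)$. Surjectivity in Lemma \ref{plane} a) says that $A$ contains no element of rank one.

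There are six fixed points of level $1$. The orbits ending at one of them form a surface in $U$, on which all sections of $H$ of degree $1$ are proportional. They therefore give a curve contracted by $\PP(N)\to\PP(L)$, which is the fibre over a rank one point. Together with Lemma \ref{plane} c), this shows that $\PP(L)$ has exactly six rank one points $v_j\otimes w_j$.

These tensors are independent. Otherwise take a minimal dependent set of $s$ of them, and let $p$ and $q$ be the dimensions of the spans of its $v_j$ and its $w_j$. The relation gives $p+q\leq s$, and finiteness gives $p,q\geq2$. A form annihilating this set lies in $A$ once it satisfies $7-s$ further linear conditions. If $p=2$, the rank one forms whose first factor kills these $v_j$ make up a $\PP^3$, and $3\geq7-s$. If $p=3$, those whose second factor kills these $w_j$ make up a projective variety of dimension $5-q\geq7-s$. In both cases $A$ would contain an element of rank one.

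So $L$ belongs to the set $\mathcal L\subset\Gr(6,V_0\otimes V_1)$ of spans of six independent rank one tensors. This set is irreducible of dimension at most $30$.

Since $H^q(X,T_X)=0$ for $q\geq2$, the moduli stack of Fano fourfolds with a $\CC^*$-action is smooth at $X$, of dimension $-\chi(X,T_X)_0$. In (\ref{lefschetz}), the component $Z$ contributes $\chi(T_{\PP^2})+\chi(N\otimes N^*)=8-20$. Each point of level $1$ contributes $1$, and the other components contribute nothing. So the dimension is $6$.

Condition $(*)$ holds on the whole component of this stack through $X$. By Lemmas \ref{reconstruct} and \ref{plane}, its isomorphism classes correspond injectively to orbits in $\mathcal L$ of $PGL(V_0)\times PGL(V_1)$, a group of dimension $23$. The equivariant automorphism groups are extensions of the stabilizers by $\CC^*$. These orbits therefore fill a constructible set of dimension $6+1+23=30$, which is dense in $\mathcal L$. Hence any two fourfolds satisfying $(*)$ have a common deformation.
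\end{proof}

\subsection{The families $X^m_9$ and $X^m_{10}$}

Torus actions in genus $10$ are well known; see \cite{PZ}.

\begin{example}\label{mukai}
Both $X^m_9$ and $X^m_{10}$ have members with a non-trivial action whose weights lie in $[-2,2]$.
\end{example}
\begin{proof}
A general hyperplane section of the adjoint variety of the group $\mathrm G_2$ belongs to $X^m_{10}$. It is defined by a semisimple element, so it is invariant under a maximal torus. The tangent weights of this torus are roots. The coroot of a long root takes values in $[-2,2]$ on all roots, and gives the required action.

For genus $9$, act on the Lagrangian Grassmannian $LG(3,6)$ through the weights $(1,1,0,0,-1,-1)$. The tangent weights lie in $[-2,2]$. The fixed set consists of $\PP^1\times\PP^1$ and two lines with normal weights $\pm\{1,1,2,2,2\}$. The linear forms of weight zero have no base points on $\PP^1\times\PP^1$. They vanish on the lines, and along each line their differentials generate a bundle of rank $3$. Two general such forms therefore cut transversally at all fixed points, and hence everywhere. Their zero locus belongs to $X^m_9$.
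\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}
Existence follows from Theorem \ref{main1} and Examples \ref{eightysix} and \ref{mukai}.

By Theorem \ref{lindsay} and Proposition \ref{onefamily}, we may assume that all fixed components have dimension at most $1$ and that all weights lie in $[-2,2]$. If $\iota\geq3$, then $X$ is $\PP^4$, $Q^4$ or a del Pezzo fourfold of degree at most $5$. Those of degree at most $4$ are weighted complete intersections with finite automorphism groups \cite{PS}. So assume $\iota\leq2$. Since the action is effective, some weight at $Z$ equals $1$.

Suppose first that $d_1=0$. In Lemma \ref{point} we have $w=1$. If all positive weights at $F_1$ were $2$, then $D$ would be a component of the fixed set of $-1$, and so would be smooth. As in \cite[Proposition 4.2]{L2}, the Lefschetz theorem and uniruledness make $D$ a prime Fano threefold of index $\iota-1$. It carries a semi-free action of $\CC^*/\{\pm1\}$, so Theorem \ref{main1} would give $\iota\geq4$. Hence some positive weight at $F_1$ is $1$.

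If $F_1$ were a point, exactly one weight at $Z$ would be $1$, and $\iota-1\geq7-5$. So $F_1$ is a curve. Then $s_{F_1}^+\leq3$ and $s_Z^+\geq4$. This forces $\iota=2$, weights $\{1,1,1,1\}$ at $Z$, and $\chi(F_1,H)=4$.

Suppose next that $d_1=1$. Write $N=N_1\oplus N_2$ according to weights. By Lemma \ref{compare}, $N_1=\OO(1)^r$. Here $r\in\{1,2\}$, since $r=3$ would give $\iota=5$. Thus $\deg N_2=\iota-2-r$. The functions of degree $2$ on $U$ are the sections of a bundle on $\PP^1$ filtered by $S^2N_1^*$ and $N_2^*$. There are no such non-zero functions, so
$$0\geq\chi(S^2N_1^*)+\chi(N_2^*)=5-\iota-\tfrac12r(r+1).$$
Hence $r=2$, $\iota=2$ and $N_2=\OO(-2)$.

In both cases $\iota=2$ and $s_Z^+=4$. The same holds for the reversed action, so $\delta=4$. Put $h_j=\dim H^0(X,H)_j=\chi(X,H)_j$. In (\ref{lefschetz}), components with $\lambda_F\geq2$ contribute only in degrees at least $\mu_F+s_F^-\geq3$. Therefore
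$$(h_0,h_1,h_2)=\begin{cases}(1,\,4,\,10-\chi(F_1,2H))=(1,\,4,\,3-g(F_1)),&d_1=0,\\ (2,\,2,\,4),&d_1=1.\end{cases}$$
The reversed action gives the same alternatives for $(h_4,h_3,h_2)$. Comparing $h_2$ shows that $d_1=d_2$.

The genus of the Mukai fourfold $X$ is $h^0(X,H)-3$. If $d_1=1$, it equals $9$. If $d_1=0$, it equals $10-g(F_1)=7+h_2\geq7$. In that case $X$ is a linear section of a rational homogeneous variety by Mukai's theorem \cite{IP}, so $b_3(X)=0$. By (\ref{betti}) we get $g(F_1)=0$, and the genus is $10$.
\end{proof}

\end{document}
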